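# Free oriented extensions by slicing and splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh, Jones and Reddy proved that every subfactor planar algebra has a free oriented extension, that this extension embeds in a free product, and that it is realized over the hyperfinite II₁ factor whenever the original planar algebra is. We give short proofs of all three statements. Existence comes from slicing tangles along a height function, which makes positivity automatic. Both realizations follow from one splitting criterion. The hyperfinite case does not use Vaes's freeness theorem, and gives a new proof of it.

## 1. The theorem and its history

Let $\mathcal S$ be the functor that restricts an oriented factor planar algebra to its shaded part, which is a subfactor planar algebra. Let $R$ be the hyperfinite II₁ factor. Definitions are recalled in §2.

**Theorem** (Ghosh–Jones–Reddy [GJR, Theorems 3.6, 3.7, Proposition 3.10]). *Let $P$ be a subfactor planar algebra.*

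**(A)** *There is an oriented factor planar algebra $\mathcal F(P)$ with $\mathcal S\mathcal F(P)=P$ such that, for every oriented factor planar algebra $Q$, every morphism $P\to\mathcal SQ$ extends uniquely to a morphism $\mathcal F(P)\to Q$. Thus $\mathcal F$ is left adjoint to $\mathcal S$.*

**(B)** *If $\mathcal SQ\cong P$ and $\mathcal C$ is the projection category of $Q$, then the projection category of $\mathcal F(P)$ is equivalent to a full tensor subcategory of $\mathcal C*\mathrm{Hilb}_{f.d.}(\mathbb Z)$.*

**(C)** *If $P$ is the standard invariant of an extremal finite index inclusion $N\subset M$ of hyperfinite II₁ factors, then $\mathcal F(P)$ is the planar algebra of an extremal bifinite $R$-bimodule. In particular, its projection category is equivalent to a full tensor subcategory of the $R$-bimodules.*

**Previous proofs.** For standard invariants of compact quantum groups, the universal construction and its free product description go back to Banica [Ba]. The only proof of the general theorem that I know is the one in [GJR].

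- For (A), it proves positivity of a form on formal diagrams. This takes a decomposition into maximal alternating subwords, a parity count, an inductive overlay decomposition, and a further induction.
- For (B), it proves surjectivity of an explicit map by another induction on these subwords.
- For (C), it combines (B), a universal property of free products [GJR, §2.5], and a theorem of Vaes [V, Theorem 5.1]: a generic automorphism puts two countable fusion algebras of $R$-bimodules in free position. Vaes's theorem generalizes a result of [IPP]. It is proved in the ultrapower $R^\omega$ and contains all the analysis.

**What is new.**

1. We define $\mathcal F(P)$ inside an explicit planar algebra whose box spaces are tensor products of box spaces of $P$. No positivity or finite-dimensionality argument is needed.
2. A splitting criterion (Lemma 3) reduces (B) to following one arc.
3. We prove (C) directly, using Baire's theorem, one derivative, and an average over Pauli matrices. The proof uses no free products, ultrapowers or free independence. It shows that ${}_NL^2(M)_{\varphi(N)}$ realizes $\mathcal F(P)$ for a generic isomorphism $\varphi:N\to M$.

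**Borrowed ideas.** The height function is Alexander's numbering of regions [A]. Finding a free object inside a tensor product follows Bisch and Jones [BJ], and the two-layer overlay in [GJR] is a precursor of our slicing. The isometry argument in §3.2 is that of [GJR]. Baire category is used for freeness in [IPP, V]. Working at continuity points of semicontinuous functions is a known device, used for example in [HM]. The differentiation is modelled on the Schwinger–Dyson equations for random unitaries.

## 2. Conventions

We use the definitions of [J, GJR]. Each disc of an oriented tangle has a *colour*, a word in $\{+,-\}$ read clockwise from its star, where $+$ denotes a string pointing outward. The word $w^*$ is $w$ reversed with all signs changed. A word is *balanced* if its signs sum to zero. It is *alternating* if it is $(+-)^m$ or $(-+)^m$ with $m\ge0$. Every balanced word has a noncrossing pairing of opposite signs, obtained by repeatedly cancelling an adjacent opposite pair.

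An *oriented factor planar algebra* is a spherical $*$-planar algebra $(Q_w)$ over oriented tangles, with finite-dimensional spaces, $Q_\varnothing=\mathbb C$, and positive definite inner products. A *subfactor planar algebra* satisfies the same axioms for shaded tangles. We orient a shaded tangle so that the shading lies to the right of each string. Its colours are then alternating, and this defines $\mathcal S$. The empty word has two shadings, and both of its spaces are identified with $\mathbb C$ by the empty diagram. Morphisms preserve tangles and $*$.

We use the usual dictionary with tensor categories [BHP, DGG]. Let $X$ be a nonzero object of a rigid C\*-tensor category with simple unit. Let $X_w$ be the product of copies of $X_+=X$ and $X_-=\overline X$ prescribed by $w$. With standard duals,
$$Q(X)_w=\operatorname{Hom}(\mathbf 1,X_w)$$
is an oriented factor planar algebra. Its projection category is equivalent to the full subcategory generated by $X$ and $\overline X$. Every $Q$ arises in this way from its projection category. For $N\subset M$ as in (C), identify both $N$ and $M$ with $R$. The standard invariant is then $\mathcal SQ(L^2(M))$.

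## 3. Proof of (A)

### 3.1 Slicing

View a balanced word $w$ as a walk on $\mathbb Z$ from $0$ to $0$. Let $w^{[k]}$ be the subword of steps between $k$ and $k+1$. These steps go alternately up and down, so $w^{[k]}$ has the form $(+-)^m$ if $k\ge0$ and $(-+)^m$ if $k<0$. Put
$$
\widehat P_w=\bigotimes_{k\in\mathbb Z}P_{w^{[k]}}\quad\text{for balanced }w,\qquad \widehat P_w=0\quad\text{otherwise}.
$$
Almost all factors are $\mathbb C$, so this is a finite tensor product. For example, $\widehat P_{++---+}=P_{-+}\otimes P_{+-}\otimes P_{+-}$.

Let $T$ be an oriented tangle with balanced inner colours $w_1,\dots,w_m$. Its regions have unique integer *heights* such that the outer star has height $0$ and the height rises by $1$ when a string is crossed from its left to its right. To see this, fill each inner disc with a noncrossing pairing of opposite signs. The strings become disjoint oriented loops and arcs, each cutting the outer disc in two. Add the indicator functions of their right sides and subtract a constant. This also shows that the outer colour $w$ is balanced.

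Define the *slice* $T^{[k]}$ as follows. Keep all discs, keep only the strings between heights $k$ and $k+1$, and shade the regions of height greater than $k$. This is a shaded tangle with outer colour $w^{[k]}$. If the star of the $i$-th disc has height $d_i$, then that disc has colour $w_i^{[k-d_i]}$ in the slice. For elementary tensors $x_i=\bigotimes_k x_i^{k}\in\widehat P_{w_i}$, define
$$
T(x_1,\dots,x_m)=\bigotimes_k T^{[k]}\big(x_1^{k-d_1},\dots,x_m^{k-d_m}\big).\tag{1}
$$
Each $x_i^k$ occurs exactly once, so (1) extends multilinearly. Tangles with an unbalanced inner disc act by zero. Since $(w^*)^{[k]}=(w^{[k]})^*$, we can define $*$ factor by factor.

**Lemma 1.** *$\widehat P$ is an oriented factor planar algebra, and $\mathcal S\widehat P=P$.*

*Proof.* Slicing respects isotopy, identity tangles, renumbering of discs and adjoints. Inserting a tangle $U$ into the $i$-th disc of $T$ raises the heights of $U$ by $d_i$. Hence
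$$(T\circ_iU)^{[k]}=T^{[k]}\circ_iU^{[k-d_i]},$$
and (1) respects composition. (If $T\circ_iU$ has an unbalanced inner disc, both sides of the composition axiom are zero.)

The spaces are finite-dimensional and $\widehat P_\varnothing=\mathbb C$. The slices of an inner product tangle are inner product tangles. So the form on $\widehat P_w$ is the tensor product of the inner products of $P$, and is positive definite.

A spherical isotopy of a closed tangle shifts all heights by a constant and moves each labelled slice by a spherical isotopy. The product (1) is unchanged, so $\widehat P$ is spherical.

Finally, an alternating word or a shaded tangle involves at most two heights. One slice is the word or tangle itself, and the others have no letters or strings. Thus $\mathcal S\widehat P=P$. ∎

**Definition.** $\mathcal F(P)$ is the planar subalgebra of $\widehat P$ generated by $P$.

It is closed under $*$, so it is an oriented factor planar algebra with shaded part $P$.

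### 3.2 The universal property

A *$P$-diagram* is an oriented tangle whose inner discs have alternating colours and are labelled by elements of $P$. Given a morphism $\psi:P\to\mathcal SQ$, apply $\psi$ to the labels of such a diagram $D$ and evaluate in $Q$. Call the result $D_\psi$.

**Lemma 2.** *If $D$ is closed, the scalar $D_\psi$ does not depend on $Q$ or $\psi$.*

*Proof.* Consider the connected components of the union of the strings and inner discs. All strings at an alternating disc lie between the same two heights. So each component, drawn alone, is a shaded diagram, and its value is computed in $P$. An innermost component can be enclosed in a disc meeting nothing else, and replaced by its value. Repeating this shows that $D_\psi$ is the product of these values. ∎

Let $\iota:P\to\mathcal S\widehat P$ be the identity, so that the vectors $D_\iota$ span $\mathcal F(P)$. The inner product of two $P$-diagrams is a closed $P$-diagram. By Lemma 2,
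$$\langle D_\iota,D'_\iota\rangle=\langle D_\psi,D'_\psi\rangle .$$
Therefore $D_\iota\mapsto D_\psi$ defines linear isometries $\mathcal F(P)_w\to Q_w$. They preserve tangles and $*$, since these operations can be performed on the diagrams. They extend $\psi$, and the extension is unique because $P$ generates $\mathcal F(P)$. This proves (A). ∎

## 4. Splitting, and the proof of (B)

Write $x\otimes y\in Q_{ab}$ for the juxtaposition of $x\in Q_a$ and $y\in Q_b$. Say that $Q$ *splits* if, for every word $w$ that begins and ends with $+$,
$$
Q_w=\sum_{w=ab,\ \ a,b\ne\varnothing}Q_a\otimes Q_b.\tag{2}
$$
For the one-letter word this means $Q_+=0$.

**Lemma 3.** *If $Q$ splits, the canonical morphism $\mathcal F(\mathcal SQ)\to Q$ is an isomorphism.*

*Proof.* It is isometric by §3.2. We show by induction on length that its image contains $Q_w$. This is clear for alternating $w$. Any other word has a rotation that begins and ends with the same sign. The image is closed under rotations and $*$, so we may assume that $w$ begins and ends with $+$. Now apply (2). ∎

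We also need the familiar fact that invertible objects do not affect the shaded part. We omit $\otimes$ between objects.

**Lemma 4.** *If $g$ is invertible, then $\mathcal SQ(Xg)\cong\mathcal SQ(X)$.*

*Proof.* The cups and caps of $g$ are unitary. Use them to cancel each adjacent pair $gg^{-1}$ in a product whose factors are alternately $Xg$ and $g^{-1}\overline X$. What remains is the corresponding product of $X$ and $\overline X$, with $g^{-1}$ on the left if the leftmost region is shaded, and $g$ on the right if the rightmost region is shaded. Tensoring with invertible objects is bijective on morphisms. These bijections preserve composition, adjoints, tensor products and cups, hence all shaded tangles. ∎

Recall the definition of the free product of two categories [GJR2, §2.2]. Morphisms from $\mathbf 1$ to a word in their objects are spanned by the labelled noncrossing partitions of its letters. Each block uses letters from only one category, and is labelled by a morphism in that category from $\mathbf 1$ to their product.

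*Proof of (B).* Write $Q=Q(X)$ with $X\in\mathcal C$. Let $g$ be the generator of $\mathrm{Hilb}_{f.d.}(\mathbb Z)$, and put $Y=Xg$ and $\overline Y=g^{-1}\overline X$. By Lemmas 3 and 4, it suffices to show that $Q(Y)$ splits.

Let $w$ begin and end with $+$, and take a nonzero labelled partition of $Y_w$. A block of letters $g^{\pm1}$ must be balanced. Its space of labels is one-dimensional and is spanned by a noncrossing pairing. So we may assume that each $g$ is paired with a $g^{-1}$.

The last letter of $Y_w$ is $g$. Its partner is the first letter of a factor $\overline Y$, which is not the first factor of $Y_w$. No block crosses the arc joining these two letters. Cutting just before that factor therefore writes the diagram as a juxtaposition, as (2) requires. ∎

## 5. Proof of (C)

Let $H$ be a nonzero bifinite $R$-bimodule. For $\theta\in\operatorname{Aut}(R)$, let $H_\theta$ be $H$ with the right action $\xi\cdot x=\xi\theta(x)$. Its conjugate is $\overline H$ with the left action twisted by $\theta$. The group $\operatorname{Aut}(R)$ is Polish for pointwise $\|\cdot\|_2$-convergence.

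**Proposition 5.** *$Q(H_\theta)$ splits for all $\theta$ in a dense $G_\delta$ subset of $\operatorname{Aut}(R)$.*

This implies (C). Indeed, $H_\theta=H\otimes_RL^2(R)_\theta$ and $L^2(R)_\theta$ is invertible, so Lemmas 3 and 4 give $Q(H_\theta)\cong\mathcal F(\mathcal SQ(H))$. Take $H=L^2(M)$. Twisting does not change the left or right trace on $\operatorname{End}(H)$, so $H_\theta$ is extremal.

### 5.1 Standard facts on bimodules

A vector $\xi$ is *bounded* if $\|x\xi\|,\|\xi x\|\le c\|x\|_2$ for some $c$ and all $x\in R$. We use the following basic properties of the relative tensor product of bifinite bimodules [S, Bi].

Bounded vectors are dense. The bounded vectors of a tensor product are the finite sums of tensors $\xi_1\otimes\dots\otimes\xi_n$ of bounded vectors. Such a tensor is norm-continuous in each factor separately. For bounded $\xi_j,\zeta_j$, define $\Phi_j:R\to R$ by $\tau(\Phi_j(x)y)=\langle x\xi_jy,\zeta_j\rangle$. Then $\Phi_j$ is bounded for $\|\cdot\|_2$, and the inner product is given by
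$$
\big\langle x(\xi_1\otimes\dots\otimes\xi_n)y,\ \zeta_1\otimes\dots\otimes\zeta_n\big\rangle=\tau\big((\Phi_n\circ\dots\circ\Phi_1)(x)\,y\big).\tag{3}
$$

Morphisms from $L^2(R)$ to a bimodule correspond to its *central* vectors, those with $x\eta=\eta x$ for all $x$. The orthogonal projection of $\xi$ onto the central vectors is the element of least norm in the closed convex hull of $\{u\xi u^*:u\in\mathcal U(R)\}$. If $\eta,\zeta$ are central, then $x\mapsto\langle\eta x,\zeta\rangle$ is tracial, so
$$
\langle\eta x,\zeta\rangle=\tau(x)\langle\eta,\zeta\rangle.\tag{4}
$$
In particular, central vectors are bounded.

### 5.2 Choosing $\theta$

For a nonempty word $w=\varepsilon_1\cdots\varepsilon_n$, let $V_w$ be the algebraic tensor product over $\mathbb C$ of the spaces of bounded vectors of $H_{\varepsilon_1},\dots,H_{\varepsilon_n}$. For every $\theta$, an element $\xi\in V_w$ has an image $[\xi]_\theta\in(H_\theta)_w$. Put
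$$f_\xi(\theta)=\text{the distance from }[\xi]_\theta\text{ to the central vectors of }(H_\theta)_w.$$

**Lemma 6.** *There is a dense $G_\delta$ set of points at which all the functions $f_\xi$ are continuous.*

*Proof.* Twisting replaces $\Phi_j$ in (3) by $\theta^{-1}\circ\Phi_j$ if $\varepsilon_j=+$, and by $\Phi_j\circ\theta$ if $\varepsilon_j=-$. Hence each coefficient $\langle x[\xi]_\theta y,[\zeta]_\theta\rangle$ is continuous in $\theta$. Now
$$
f_\xi(\theta)^2=\|[\xi]_\theta\|^2-\inf\Big\|\sum_i\lambda_i\,u_i[\xi]_\theta u_i^*\Big\|^2,
$$
where the infimum runs over finite convex combinations with $u_i\in\mathcal U(R)$. So $f_\xi$ is lower semicontinuous. It is therefore continuous outside the boundaries of the open sets $\{f_\xi>q\}$, $q\in\mathbb Q$. These boundaries are closed and nowhere dense.

Choose countable norm-dense sets of bounded vectors in $H$ and $\overline H$. Let $V_w^0$ be the $\mathbb Q(i)$-span of their elementary tensors. By separate continuity, its image is dense in $(H_\theta)_w$ for every $\theta$. Baire's theorem gives a dense $G_\delta$ set of points at which $f_\zeta$ is continuous for all $w$ and all $\zeta\in V_w^0$.

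Let $\theta$ be such a point and let $\xi\in V_w$. We have $|f_\xi(\sigma)-f_\zeta(\sigma)|\le\|[\xi-\zeta]_\sigma\|$. The right side is continuous in $\sigma$, and can be made arbitrarily small at $\sigma=\theta$ by the choice of $\zeta\in V_w^0$. So $f_\xi$ is continuous at $\theta$ too. ∎

### 5.3 Proof of Proposition 5

Take $\theta$ as in Lemma 6. Since $(H_\theta)_\sigma=H_{\theta\circ\sigma}$, we may replace $H$ by $H_\theta$ and assume that $\theta=\mathrm{id}$. Identify $Q_w=Q(H)_w$ with the space of central vectors of $H_w$.

Suppose that (2) fails for a word $w=\varepsilon_1\cdots\varepsilon_n$ with $\varepsilon_1=\varepsilon_n=+$. Then there is a unit vector $\eta\in Q_w$ with
$$
\eta\perp Q_a\otimes Q_b\qquad\text{whenever }w=ab\text{ and }a,b\neq\varnothing.\tag{5}
$$
Since $\eta$ is bounded, $\eta=[\xi]_{\mathrm{id}}$ for some $\xi=\sum_r\xi_1^r\otimes\dots\otimes\xi_n^r\in V_w$. Fix this $\xi$, and define a multilinear map, bounded for the operator norm, by
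$$\xi(x_1,\dots,x_n)=\sum_r\xi_1^rx_1\otimes\dots\otimes\xi_n^rx_n\in H_w\qquad(x_j\in R).$$
Let $\eta_j(x)$ be its value when $x_j=x$ and all other arguments are $1$. In particular $\eta_n(x)=\eta x$. Put $c_j=(\varepsilon_j+\varepsilon_{j+1})/2$ for $j<n$, put $c_n=1$, and set
$$
\Delta(h)=\sum_{j=1}^nc_j\langle\eta_j(h),\eta h\rangle .
$$

Write $R=\overline{\bigotimes}_{i\ge1}M_2(\mathbb C)=M_{2^k}(\mathbb C)\otimes R_k$, where $R_k$ is generated by the factors after the $k$-th. We will show that for large $k$ the function $\Delta$ is small on the self-adjoint unitaries of trace zero in $R_k$, but has averages over them that tend to $1$.

**Step 1: differentiate.** For $u\in\mathcal U(R)$, the maps $\alpha\mapsto\alpha u$ and $\beta\mapsto u^*\beta$ are unitary bimodule isomorphisms $H_{\operatorname{Ad}u}\to H$ and $\overline{H_{\operatorname{Ad}u}}\to\overline H$. Their tensor product inserts $u$ after each $+$ and $u^*$ before each $-$. It therefore sends $[\xi]_{\operatorname{Ad}u}$ to $\xi(u^{c_1},\dots,u^{c_n})$, and
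$$
f_\xi(\operatorname{Ad}u)=\operatorname{dist}\big(\xi(u^{c_1},\dots,u^{c_n}),\,Q_w\big).\tag{6}
$$
By Taylor's formula there is a constant $C$ such that, for all real $t$ and all self-adjoint contractions $h$,
$$
\Big\|\xi(e^{ic_1th},\dots,e^{ic_nth})-\eta-it\sum_jc_j\eta_j(h)\Big\|\le Ct^2.\tag{7}
$$
Fix $t=1/(2C+2)$. The function $f_\xi$ vanishes at $\mathrm{id}$ and is continuous there. Every neighbourhood of $\mathrm{id}$ contains $\operatorname{Ad}\mathcal U(R_k)$ for large $k$, because these automorphisms fix $M_{2^k}(\mathbb C)$ pointwise. So we can fix $k$ such that $f_\xi(\operatorname{Ad}u)\le t^2$ for all $u\in\mathcal U(R_k)$.

Let $h\in R_k$ be a self-adjoint unitary of trace zero. By (4), $\eta h$ is a unit vector orthogonal to $Q_w$. Pair the vector in (7) with $\eta h$, and use (6) with $u=e^{ith}$. This gives $t|\Delta(h)|\le Ct^2+t^2$, that is,
$$
|\Delta(h)|\le\tfrac12.\tag{8}
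$$

**Step 2: an orthogonality relation.** *Let $w=ab$ with $a,b\ne\varnothing$. If $\alpha\in H_a$ is bounded and $\beta\in H_b$ commutes with $R_k$, then $\langle\alpha\otimes\beta,\eta\rangle=0$.*

First let $\beta$ be central. The functional $\alpha\mapsto\langle\alpha\otimes\beta,\eta\rangle$ is continuous and invariant under $\alpha\mapsto u\alpha u^*$. We may thus replace $\alpha$ by its projection onto $Q_a$, and (5) applies.

In general, let $e_{pq}$ be matrix units of $M_{2^k}(\mathbb C)$. The vectors $\beta_{pq}=\sum_se_{sp}\beta e_{qs}$ commute with $M_{2^k}(\mathbb C)$ and with $R_k$, so they are central. Moreover $\beta=\sum_{p,q}e_{pq}\beta_{pq}$. Hence $\alpha\otimes\beta=\sum_{p,q}\alpha e_{pq}\otimes\beta_{pq}$, and the first case applies.

**Step 3: average.** Let $\Pi_l\subset R_k$ consist of the $4^l$ tensor products of Pauli matrices $1,\sigma_x,\sigma_y,\sigma_z$ in positions $k+1,\dots,k+l$. They are self-adjoint unitaries, they form a group modulo scalars, and all except $1$ have trace zero. Let $\mathbb E_l$ denote the average over $h\in\Pi_l$. By (8),
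$$
|\mathbb E_l\,\Delta(h)|\le\tfrac12+4^{-l}|\Delta(1)|.\tag{9}
$$

On any bimodule, $\beta\mapsto\mathbb E_l\,h\beta h$ is the average of a unitary representation of a finite group. It is thus the orthogonal projection onto the vectors commuting with $\Pi_l$. As $l\to\infty$, these projections decrease strongly to the projection $E$ onto the vectors commuting with $R_k$.

For $j<n$, put $\alpha_r=\xi_1^r\otimes\dots\otimes\xi_j^r$ and $\beta_r=\xi_{j+1}^r\otimes\dots\otimes\xi_n^r$. By Step 2,
$$
\mathbb E_l\langle\eta_j(h),\eta h\rangle=\sum_r\langle\alpha_r\otimes\mathbb E_l\,h\beta_rh,\ \eta\rangle\ \longrightarrow\ \sum_r\langle\alpha_r\otimes E\beta_r,\ \eta\rangle=0.
$$
The term $j=n$ of $\Delta(h)$ is $\|\eta h\|^2=1$. Therefore $\mathbb E_l\,\Delta(h)\to1$, contradicting (9). This proves Proposition 5 and completes the proof of the Theorem. ∎

## 6. Vaes's theorem as a consequence

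This section is not needed for the Theorem. It shows that the analytic input of the original proof follows from the arguments above.

**Corollary** (Vaes [V]). *Let $K_1,K_2,\dots$ be irreducible bifinite $R$-bimodules, none isomorphic to $L^2(R)$. For all $\theta$ in a dense $G_\delta$ set, with $G=L^2(R)_\theta$, no product*
$$G^{m_0}K_{i_1}G^{m_1}\cdots K_{i_r}G^{m_r}\qquad(r\ge1,\quad m_1,\dots,m_{r-1}\neq0)$$
*contains $L^2(R)$. In particular, given two countable fusion algebras of bifinite $R$-bimodules, the first is free from a generic conjugate of the second.*

*Proof.* By taking a countable intersection, it suffices to treat $K_1,\dots,K_s$. Put $H=L^2(R)\oplus K_1\oplus\dots\oplus K_s$, and let $\mathcal C$ be the category it generates. For generic $\theta$, §§4–5 give
$$Q(Hg)\cong\mathcal F(\mathcal SQ(H))\cong Q(HG),$$
where $Hg\in\mathcal C*\mathrm{Hilb}_{f.d.}(\mathbb Z)$. This isomorphism sends $p\otimes1_g$ to $p\otimes1_G$ for $p\in\operatorname{End}(H)$. Up to isomorphism, the induced equivalence of projection categories therefore sends $g$ to $G$ and $K_ig$ to $K_iG$, hence $K_i$ to $K_i$.

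So it suffices to check the claim in the free product, treating each nonzero power of $g$ as one letter. Every noncrossing partition has a block that is an interval. The letters come alternately from the two categories, so this block is a single nontrivial simple object. Its label is therefore zero. ∎
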